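\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\Zqq}{\Z[q^{\pm1}]}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\Fund}{\mathrm{Fund}^{\Omega}_q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mt}{\emptyset}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
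\newcommand{\al}{\alpha}
\newcommand{\octa}{%
 \draw (1.25,.45)--(.45,1.25)--(-.45,1.25)--(-1.25,.45)--(-1.25,-.45)
   --(-.45,-1.25)--(.45,-1.25)--(1.25,-.45)--cycle;
 \foreach \sg in {1,-1}{
  \draw (.9*\sg,1.7)--(.45*\sg,1.25)--(.45*\sg,-1.25)--(.9*\sg,-1.7);
  \node at (0,1.55*\sg) {$M$};
  \node at (1.1*\sg,1.1) {$u$}; \node at (1.1*\sg,-1.1) {$u$};}}

\begin{document}

\begin{abstract}
We give a short proof of Elias's quantum algebraic Satake equivalence, which identifies $\slf_2$- and $\slf_3$-webs with singular Soergel diagrams of degree zero. The proof works over every coefficient ring allowed in the original statement. Its main point is that the degree of a diagram can be read off from the corners of its regions. It uses no categorification theorem, no Hom formula and no Kazhdan--Lusztig theory.
\end{abstract}

\title{Quantum Satake for $\slf_2$ and $\slf_3$: counting corners}
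\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Thin webs and thick webs}

Geometric Satake realizes the representations of a reductive group as perverse sheaves on the affine Grassmannian of the dual group. In type $A$, Elias \cite{Eli17} found an algebraic counterpart, together with a $q$-deformation, in which both sides are $2$-categories of planar diagrams. One side is the $2$-category $\Fund$ of colored $\slf_n$-webs. The other comes from the graded $2$-category $\DC$ of \emph{singular Soergel diagrams} for a $q$-deformed Cartan matrix of type $\tilde A_{n-1}$. The objects of $\DC$ are the proper subsets of the set $S$ of simple reflections, and we write $m\DC$ for the full sub-$2$-category on the maximal ones. Thickening the edges of a web into strips gives a $2$-functor $\FC\colon\Fund\to m\DC$. All of this is recalled below.

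A $2$-functor to a graded $2$-category is a \emph{degree-zero equivalence} if it is bijective on objects, it maps each space of $2$-morphisms isomorphically onto the degree zero part of the corresponding space in the target, the latter space vanishes in negative degrees, and every $1$-morphism of the target is a direct sum of shifts of $1$-morphisms in the image. Put $[2]=q+q^{-1}$ and $[3]=q^2+1+q^{-2}$.

\begin{thm}[{\cite[Theorems 2.15 and 3.21]{Eli17}}]\label{main}
Let $\Bbbk$ be a commutative $\Zqq$-algebra. Suppose that $n=2$ and that $2$ and $[2]$ generate the unit ideal of $\Bbbk$, or that $n=3$ and $3$ is invertible in $\Bbbk$. Then $\FC\colon\Fund\to m\DC$ is a well-defined degree-zero equivalence.
\end{thm}

Roots of unity and positive characteristic are allowed. For $n=3$ the statement is slightly stronger than the one cited, whose target contains only some of the $1$-morphisms of $m\DC$.

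The hard part is to show, for $n=3$, that every diagram of degree zero is a combination of thickened webs. We do this with two counts. A region of a diagram is \emph{white}, \emph{primary} or \emph{secondary} according as its label has $0$, $1$ or $2$ elements. First, give the corners of these regions the weights $\frac13$, $\frac14$ and $\frac16$. The four corners at a crossing then weigh $1$ in total, so by Euler's formula a closed component encloses a face of weight less than $1$. Such faces are exactly what the defining relations remove. We may therefore assume that all regions are discs and that there are no bigons. Second, the degree of such a diagram, ignoring polynomials, turns out to be
\begin{equation}\label{introdeg}
\sum_{U\text{ white}}2\bigl(k(U)-3\bigr)+\sum_{U\text{ primary}}\bigl(k(U)-4\bigr),
\end{equation}
where $k(U)$ is the number of corners of $U$. Every term is nonnegative. The sum vanishes only if the white regions are triangles and the primary regions are strips, and then the diagram is a thickened web.

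The one substantial result we quote is the classical fact that non-elliptic webs give bases for the tensor invariants of $\slf_2(\CM)$ and $\slf_3(\CM)$ (Theorems \ref{RTW} and \ref{Kup}). It is needed only at $q=1$, and plays no part in fullness.

There is a $2$-functor $\GC$ from diagrams to bimodules. For the coefficients which connect webs to semisimple representation theory, we also give a direct proof of the bimodule form of the equivalence \cite[\S5.7]{Eli17}.

\begin{thm}\label{bimodule}
Let $n\in\{2,3\}$, let $\Bbbk$ be a field of characteristic zero, and let $q$ be either $1$ or transcendental over $\Q$. Then $\GC\FC$ is a degree-zero equivalence from $\Fund$ to the $2$-category of singular Bott--Samelson bimodules between maximal proper subsets of $S$, with all bimodule maps as $2$-morphisms.
\end{thm}

\subsection{Earlier proofs}

The proof for $\slf_3$ in \cite[Appendix A]{Eli17} starts by removing the clockwise loops of one color, through a nested induction that relies on the two-color calculus \cite{Eli16}. It then compares $\DC$ with the Soergel calculus of \cite{EW} to obtain the Soergel--Williamson Hom formula \cite{Wil}, and evaluates that formula using Lusztig's theorem \cite{Lus}. Recently Elias and Thomas \cite{ET} proved the bimodule form of the equivalence for $n\ge4$, in characteristic zero and away from roots of unity. They too deduce fullness from the Hom formula and Lusztig's theorem. The two counts above, together with a base change argument, replace all of these steps.

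\begin{remark}
Several ideas here are borrowed. Finding a reducible face by Euler's formula is Kuperberg's method for webs \cite{Kup}, and Elias's induction also ends with an Euler count, on an auxiliary graph. Formula \eqref{introdeg} is in the spirit of the degree formula for foams \cite{Kho}. The check of the web relations, and the recognition of a web from its triangles and strips, follow \cite[\S3.4 and \S A.5]{Eli17}. That semisimplicity forces generic faithfulness is a standard argument, used in \cite{ET}, where fullness is singled out as the obstacle to an integral result. The existence of $\GC$ comes from \cite{ESW,Eli16}; we verify it directly. What is new is the weighted count on the singular diagram itself, in all colors at once, and its combination with the degree formula.
\end{remark}

\begin{remark}
Elias's route also determines the morphism spaces of $\DC$ in every degree, and compares them with bimodule maps \cite[Theorem A.1]{Eli17}. We neither use nor reprove that result, and we make no claim for $n\ge4$.
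\end{remark}

\subsection{Organization of the paper}

In \S\ref{sec2} we treat $\slf_2$, and set up what the two cases share. In \S\ref{sec3} we treat $\slf_3$; a reader who knows the definitions can go straight to \S\ref{counts}. Theorem \ref{bimodule} is proved in \S\ref{sec4}, which is not needed for Theorem \ref{main}. The appendix checks the two-color relations on bimodules.

\section{Counting corners: $\slf_2$}\label{sec2}

In this chapter $S=\{b,r\}$, and $2$ and $[2]$ generate the unit ideal of $\Bbbk$.

\begin{notation}
We write $s$ for the subset $\{s\}\subset S$. Diagrams are drawn in a rectangle, read from bottom to top, and taken up to isotopy. Their regions are labeled by objects, and a $1$-morphism is the word of labels along a horizontal line. Identity $1$-morphisms are the words with one letter. A region is \emph{internal} if it does not meet the boundary of the rectangle.
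\end{notation}

\subsection{Webs}

\begin{defn}
The $\Bbbk$-linear $2$-category $\Fund$ has objects $b$ and $r$, and alternating words as $1$-morphisms. Its $2$-morphisms are spanned by \emph{webs}, which are embedded $1$-manifolds whose regions are labeled alternately $b$ and $r$. An empty circle equals $-[2]$. A web without circles is called \emph{non-elliptic}.
\end{defn}

For a word $P$ with $m+1$ letters put $V_P=(\CM^2)^{\ot m}$.

\begin{thm}[Rumer--Teller--Weyl \cite{RTW}; see also \cite{Kup}]\label{RTW}
For $\Bbbk=\CM$ and $q=1$ there are linear maps $\Hom(P,Q)\to\Hom_{\slf_2}(V_P,V_Q)$, preserving identities and composition, which send the non-elliptic webs to a basis.
\end{thm}

Here and below, the words $P$ and $Q$ have the same first letter and the same last letter.

\subsection{Singular Soergel diagrams}\label{diag2}

Let $R=\Bbbk[\al_b,\al_r]$, with generators in degree $2$. For $\{s,t\}=S$, let $s$ act by $s(\al_s)=-\al_s$ and $s(\al_t)=\al_t+[2]\al_s$. For $I\subsetneq S$ let $R^I$ be the subring fixed by the elements of $I$. The Demazure operator $\pa_s(f)=(f-s(f))/\al_s$ maps $R$ to $R^s$, and satisfies $\pa_s(fg)=\pa_s(f)g+s(f)\pa_s(g)$.

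If $2\lambda_1+[2]\lambda_2=1$, then $x=\lambda_1\al_s-\lambda_2\al_t$ has $\pa_s(x)=1$. Hence $f=x\,\pa_s(f)-\pa_s(s(x)f)$ for all $f$, and $(x,1)$ and $(1,-s(x))$ are bases of $R$ over $R^s$, dual for the form $\pa_s(fg)$. Moreover $R^s$ is the image of the idempotent $f\mapsto\pa_s(xf)$, so its formation commutes with extension of scalars.

We phrase the next definition so that it can be reused. Whenever $I\subset J\subsetneq S$ and $|J\setminus I|=1$, we have a \emph{Frobenius extension}: an $R^J$-linear trace $\pa^I_J\colon R^I\to R^J$, and homogeneous $R^J$-bases $(a_i)$, $(a_i^*)$ of $R^I$ with $\pa^I_J(a_ia_j^*)=\delta_{ij}$. Put $\Delta^I_J=\sum a_i\ot a_i^*$ and $\mu^I_J=\sum a_ia_i^*$. At present $\pa^\mt_s=\pa_s$ and $\mu^\mt_s=\al_s$. Set $\ell(\mt)=0$ and $\ell(s)=1$.

\begin{defn}\label{D2}
The objects of $\DC$ are the proper subsets of $S$. Its $1$-morphisms are the words in which consecutive letters differ by adding or removing one element. Its $2$-morphisms are generated by \emph{boxes} $f\in R^I$ in regions labeled $I$, of degree $\deg f$, and by cups $I\to II'I$ and caps $II'I\to I$, of degree $\ell(I')-\ell(I)$. Besides isotopy, we impose the following for each pair $I\subset J$ as above.
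\begin{itemize}
\item[(F1)] Boxes in a region add and multiply. A box $f\in R^J$ can slide across a strand separating $J$ from $I$.
\item[(F2)] An empty $J$-disc inside an $I$-region equals the box $\mu^I_J$. An $I$-disc containing $f$ inside a $J$-region equals the box $\pa^I_J(f)$.
\item[(F3)] The identity of $JIJ$ is the sum over $i$ of the composites $JIJ\to J\to JIJ$ with $a_i^*$ inside the cap and $a_i$ inside the cup.
\end{itemize}
\end{defn}

This is the presentation in \cite[\S2.4]{Eli17}. By (F2) the summands in (F3) are orthogonal idempotents, each with image a shift of $J$. Thus
\begin{equation}\label{split}
JIJ\text{ is a direct sum of shifts of }J.
\end{equation}

The $2$-functor $\GC$ sends the object $I$ to the ring $R^I$, and a word $I_0I_1\cdots I_m$ to the \emph{singular Bott--Samelson bimodule}
\[ R^{I_0\cap I_1}\ot_{R^{I_1}}\cdots\ot_{R^{I_{m-1}}}R^{I_{m-1}\cap I_m}. \]
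For $I\subset J$, the factor of a subword $JI$ is shifted so that $1$ has degree $\ell(I)-\ell(J)$. Boxes act by multiplication. The cup and cap of $JIJ$ go to the inclusion $R^J\to R^I$ and to $\pa^I_J$. Those of $IJI$ go to $1\mapsto\Delta^I_J$ and to multiplication. Relations (F1) and (F2) hold by definition, while isotopy and (F3) follow from $f=\sum a_i\pa^I_J(a_i^*f)=\sum\pa^I_J(fa_i)a_i^*$.

\subsection{The equivalence}

The $2$-functor $\FC$ inserts $\mt$ between consecutive letters of a word, and replaces each strand of a web by a white strip. A circle goes to $\pa_s(\al_t)=-[2]$, so $\FC$ is well defined. By \eqref{split}, each $1$-morphism of $m\DC$ is a sum of shifts of words $\FC(P)$.

To compute degrees, write a diagram as a composite of generators and sweep a horizontal line across it. The line meets a region $U$ in a set of intervals. Let $n_1(U)$ count the times an interval appears or disappears, including at the bottom and top of the rectangle. Let $n_3(U)$ count the times an interval splits or two intervals merge. Collapsing each interval to a point gives a graph homotopy equivalent to $U$, with $n_1(U)$ univalent and $n_3(U)$ trivalent vertices. Therefore
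\begin{equation}\label{sweep}
2\chi(U)=n_1(U)-n_3(U).
\end{equation}
A cup $I\to II'I$, or the opposite cap, adds $1$ to $n_1$ of the $I'$-region and $1$ to $n_3$ of the $I$-region.

\begin{prop}\label{full2}
The space $\Hom(\FC P,\FC Q)$ vanishes in negative degrees, and its degree zero part is the image of $\FC$.
\end{prop}

\begin{proof}
Let $\beta(U)$ be the number of intervals in which a white region $U$ meets the boundary, so that $U$ has $2\beta(U)$ corners. Summing \eqref{sweep} over the white regions of a diagram $D$ without boxes gives
\[ \deg D=\sum_{U\text{ white}}\bigl(\beta(U)-2\chi(U)\bigr). \]
In particular thickened webs have degree zero. By (F1) and (F2) we can remove all circles from any diagram, innermost first, at the cost of boxes. Every white region is then a disc with $\beta(U)\ge1$. In fact $\beta(U)\ge2$, since a white boundary interval lies between $b$ and $r$, so that no strand can join its two ends. Hence the degree is nonnegative. It is zero only if all boxes are scalars and every white region is a strip between $b$ and $r$.
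\end{proof}

\subsection{Faithfulness}

The remaining step uses only four facts, all of which will also hold for $\slf_3$.
\begin{enumerate}
\item[(a)] The web relations rewrite every web as a $\Zqq$-combination of non-elliptic webs, and at $q=1$ these give bases as in Theorem \ref{RTW}.
\item[(b)] The $2$-functor $\GC$ exists.
\item[(c)] The $2$-functor $\FC$ is surjective onto degree zero.
\item[(d)] Among the allowed coefficient rings is a domain $A\supset\Zqq$ which maps to every allowed $\Bbbk$, and $\DC_\Bbbk=\DC_A\ot_A\Bbbk$.
\end{enumerate}
For (d), take $A=\Zqq[\lambda_1,\lambda_2]/(2\lambda_1+[2]\lambda_2-1)$. This is a domain because a primitive linear polynomial over a unique factorization domain is prime. The rings $R^I$, the traces and the dual bases over $\Bbbk$ all come from $A$ by extension of scalars, and hence so does the presentation of $\DC$.

\begin{prop}\label{faithful}
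Given \textup{(a)--(d)}, the map $\FC\colon\Hom(P,Q)\to\Hom^0(\FC P,\FC Q)$ is bijective for every allowed $\Bbbk$.
\end{prop}

\begin{proof}
Bending strands with the cups and caps of $\Fund$ and their images, we may assume that $P$ is an identity $I$. Let $w_1,\dots,w_N$ be the non-elliptic webs $I\to Q$, and $w_1',\dots,w_N'$ those $Q\to I$. By (a) the only closed non-elliptic web is empty, so the relations give $w_i'w_j=g_{ij}\,\id$ with $g_{ij}\in\Zqq$. At $q=1$ the matrix $(g_{ij})$ represents the composition pairing of $\Hom_{\slf_n}(V_Q,\CM)$ with $\Hom_{\slf_n}(\CM,V_Q)$, which is perfect by complete reducibility. Thus
\begin{equation}\label{gram}
\det(g_{ij})\in\Zqq\text{ does not vanish at }q=1.
\end{equation}
Suppose that $\sum_j\gamma_j\FC(w_j)=0$ over $A$. Composing with $\FC(w_i')$ and applying $\GC$ gives $\sum_jg_{ij}\gamma_j=0$ in $R^I$, hence in $A$. Since $A$ is a domain containing $\Zqq$, all $\gamma_j$ vanish. By (c), the $\FC(w_j)$ form a basis of $\Hom^0(I,\FC Q)$ over $A$. By (d), they form a basis over $\Bbbk$. So $\FC$ takes a spanning family to a basis, and is bijective.
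\end{proof}

This proves Theorem \ref{main} for $n=2$.

\section{Counting corners: $\slf_3$}\label{sec3}

Now $S=\{b,r,y\}$, and $3$ is invertible in $\Bbbk$. The empty set is \emph{white}, singletons are \emph{primary}, and two-element subsets are \emph{secondary}. We put $\ell=0,1,3$ in these three cases.

\subsection{Webs}

\begin{defn}
The objects of $\Fund$ are the secondary sets, and its $1$-morphisms are the words with consecutive letters distinct. A \emph{web} is a planar trivalent graph, possibly with circles and with ends on the bottom and top, whose regions carry secondary labels that differ across each edge. The $2$-morphisms are spanned by webs, modulo three relations. An empty circle is $[3]$. A bigon is $-[2]$ times a single edge. A square is the sum of the two ways of joining its four legs in adjacent pairs. A web is \emph{non-elliptic} if no internal region is a disc with $0$, $2$ or $4$ corners.
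\end{defn}

Each relation removes vertices or a circle, so every web is a $\Zqq$-combination of non-elliptic ones. Order $S$ cyclically as $b,r,y$, and let $V=\CM^3$. For a word $P$, let $V_P$ be the tensor product with a factor for each step from $S\setminus s$ to $S\setminus t$, namely $V$ if $t$ follows $s$, and $V^*$ otherwise. The same rule orients the edges of a web so that every vertex is a source or a sink, as in \cite{Kup}.

\begin{thm}[Kuperberg {\cite[Theorems 5.1 and 6.1]{Kup}}]\label{Kup}
For $\Bbbk=\CM$ and $q=1$ there are linear maps $\Hom(P,Q)\to\Hom_{\slf_3}(V_P,V_Q)$, preserving identities and composition, which send the non-elliptic webs to a basis.
\end{thm}

\subsection{Polynomials}\label{poly}

Let $R=\Bbbk[\al_b,\al_r,\al_y]$. Put $c_{by}=q^{-1}$, $c_{ry}=q$, and $c_{st}=1$ for the other ordered pairs $s\ne t$. Define
\[ \rho_{st}=c_{st}\al_s+c_{ts}\al_t,\qquad s(\al_s)=-\al_s,\qquad s(\al_t)=c_{ts}^{-1}\rho_{st}. \]
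With $R^I$ and $\pa_s$ as before, the scalars $\pa_s(\al_t)=-c_{st}/c_{ts}$ are the off-diagonal entries of Elias's Cartan matrix. For $K=\{s,t\}$ his traces are $\pa^\mt_t=\pa_t$ and $\pa^t_K=c_{ts}^{-1}\pa_t\pa_s$.

Fix an ordered pair $(s,t)$, and let $u$ be the third element of $S$. The Cartan matrix of $K$ has determinant $3$, so there is a unique $\zeta\in\al_u+\Bbbk\al_s+\Bbbk\al_t$ fixed by $s$ and $t$. Define $x_1,x_2,x_3$ by
\[ x_1-x_2=c_{st}\al_s,\qquad x_2-x_3=c_{ts}\al_t,\qquad x_1+x_2+x_3=\zeta. \]
Then $R=\Bbbk[x_1,x_2,x_3]$, and $s$ and $t$ act as the transpositions $(12)$ and $(23)$. In terms of the usual divided differences $\pa_1,\pa_2$ we have $\pa_s=c_{st}\pa_1$, $\pa_t=c_{ts}\pa_2$ and $\pa^t_K=c_{st}\pa_2\pa_1$. Thus our extensions are the usual Frobenius extensions of partially symmetric polynomials, with rescaled traces. Dual bases are displayed in
\begin{equation}\label{dual}
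\Delta^\mt_t=c_{ts}^{-1}(x_2\ot1-1\ot x_3),\qquad
\Delta^t_K=c_{st}^{-1}\bigl(x_1^2\ot1-x_1\ot(x_2+x_3)+1\ot x_2x_3\bigr).
\end{equation}
In particular $\mu^\mt_t=\al_t$ and $\mu^t_K=\al_s\rho_{st}$. The braid relation for $\pa_1,\pa_2$ gives $\pa^s_K\pa_s=\pa^t_K\pa_t$. We will also use that
\begin{equation}\label{gen}
R=R^s\oplus x_1R^s,\qquad x_1\in R^t.
\end{equation}
All these rings, traces and bases come by extension of scalars from the domain $A=\Z[\frac13][q^{\pm1}]$.

\begin{claim}
For distinct $s,t,u$ we have
\begin{equation}\label{numbers}
c_{su}c_{tu}=1,\qquad \pa_u(\rho_{st})=-[2],\qquad \pa^s_{\{s,t\}}\bigl(\mu^s_{\{s,u\}}\bigr)=[3].
\end{equation}
\end{claim}

\begin{proof}
The first two identities are read off from the definitions, for each of the three values of $u$. They and the Leibniz rule give
\[ \pa_t(\al_u\rho_{su})=-c_{ut}^{-1}\bigl(c_{tu}\rho_{su}+[2]\rho_{tu}\bigr). \]
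Since $\pa_s(\rho_{su})=c_{su}$, applying $\pa_s$ yields $c_{ut}^{-1}([2]^2-1)=c_{st}[3]$.
\end{proof}

\subsection{Singular Soergel diagrams}

\begin{defn}
Define $\DC$ as in Definition \ref{D2}, with the following additions for each ordered pair $(s,t)$, where $K=\{s,t\}$. There is a new generator of degree zero, the \emph{crossing} $\mt sK\to\mt tK$. Rotating crossings gives maps in both directions between $sKt$ and $s\mt t$. Let
\[ \iota\colon sKs\to sKtKs\to s\mt t\mt s,\qquad \eta\colon s\to s\mt s\to s\mt t\mt s \]
be a cup followed by two rotated crossings, and two nested cups, respectively. Let $\pi$ and $\epsilon$ be their reflections in a horizontal line. The new relations are
\begin{align}
(\mt sK\to\mt tK\to\mt sK)&=\id,\label{primarybigon}\\
(sKt\to s\mt t\to sKt)&=1\ot x_1-x_3\ot1,\label{whitebigon}\\
(s\mt t\to sKt\to s\mt t)&=\rho_{st},\label{secondarybigon}\\
\iota\pi&=c_{st}\,\id+c_{ts}\,\eta\epsilon.\label{square}
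\end{align}
In \eqref{whitebigon}, $f\ot g$ is the identity with a box $f$ in the $s$-region and a box $g$ in the $t$-region. In \eqref{secondarybigon} the box lies in the white region.
\end{defn}

This is the presentation in \cite[\S3.3]{Eli17}. There the right side of \eqref{whitebigon} is written $(\pa_s\ot1)\Delta^t_K$, which is the same by \eqref{dual}, since $x_1+x_2+x_3\in R^K$. The shape of the relations is what matters most. Their left sides are a primary bigon, a white bigon, a secondary bigon and a secondary square, and their right sides have no crossings.

We extend $\GC$ by sending each crossing to the identity of the $(R,R^K)$-bimodule $R$. The relations are checked in Appendix \ref{app}.

\begin{claim}\label{piiota}
We have $\pi\iota=c_{st}\,\id$, and $s\mt t\mt s\cong sKs\oplus s$.
\end{claim}

\begin{proof}
Apply \eqref{whitebigon} to both white bigons of $\pi\iota$. What remains is a $t$-disc inside the $K$-region, multiplied by $(x_1-x_3')(x_1-x_3'')$. Here $x_1$ lies in the disc, and $x_3',x_3''$ denote $x_3$ in the two $s$-regions. The trace $\pa^t_K$ sends $1,x_1,x_1^2$ to $0,0,c_{st}$, so $\pi\iota=c_{st}\,\id$. Also $\epsilon\eta=\pa_s(\al_t)=-c_{st}/c_{ts}$. Hence $c_{st}^{-1}\iota\pi$ and $-c_{st}^{-1}c_{ts}\eta\epsilon$ are idempotents with images $sKs$ and $s$. By \eqref{square} their sum is the identity.
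\end{proof}

\subsection{The thickening functor}

The $2$-functor $\FC$ inserts $K\cap L$ between consecutive letters $K,L$ of a word. It replaces an edge between $K$ and $L$ by a strip labeled $K\cap L$, and a vertex by a white triangle whose corners are crossings. In the pictures, $K=\{s,t\}$, $L=\{s,u\}$, $M=\{t,u\}$, and unlabeled regions are white.
\[
\begin{tikzpicture}[scale=.8,baseline=0pt,font=\scriptsize]
\foreach \ang/\lab in {30/K,150/M,270/L}{
 \draw (0,0)--(\ang:1.3); \node at (\ang+60:.8) {$\lab$};}
\end{tikzpicture}
\quad\longmapsto\quad
\begin{tikzpicture}[scale=.8,baseline=0pt,font=\scriptsize]
\foreach \ang/\pri/\lab in {30/s/K,150/t/M,270/u/L}{
 \draw (\ang-60:.6)--(\ang+60:.6);
 \draw (\ang-60:.6)--++(\ang:1.1); \draw (\ang+60:.6)--++(\ang:1.1);
 \node at (\ang:.9) {$\pri$}; \node at (\ang+60:1.15) {$\lab$};}
\end{tikzpicture}
\]

\begin{claim}
The $2$-functor $\FC$ is well defined.
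\end{claim}

\begin{proof}
Isotopic webs have isotopic images. A circle goes to $[3]$, by (F2) and \eqref{numbers}.

A bigon labeled $K$ goes to a secondary bigon between two white triangles. Relation \eqref{secondarybigon} merges the triangles into one white region containing $\rho_{st}$. The $s$- and $t$-strips have become bigons, which \eqref{primarybigon} removes. This leaves a white disc in a $u$-strip, with value $\pa_u(\rho_{st})=-[2]$.

A square labeled $K$ goes to the first diagram below.
\[
\begin{tikzpicture}[scale=.85,baseline=0pt,font=\scriptsize]
\octa
\foreach \sg in {1,-1}{
 \draw (1.7,.9*\sg)--(1.25,.45*\sg)--(-1.25,.45*\sg)--(-1.7,.9*\sg);
 \node at (.85*\sg,0) {$s$}; \node at (0,.85*\sg) {$t$};
 \node at (1.6*\sg,0) {$L$};}
\node at (0,0) {$K$};
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[scale=.85,baseline=0pt,font=\scriptsize]
\octa
\foreach \sg in {1,-1}{
 \draw (1.7*\sg,.9)--(1.25*\sg,.45) .. controls (.6*\sg,.2) and (.6*\sg,-.2)
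   .. (1.25*\sg,-.45)--(1.7*\sg,-.9);
 \node at (1.05*\sg,0) {$s$}; \node at (1.6*\sg,0) {$L$};}
\node at (0,0) {$t$};
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[scale=.85,baseline=0pt,font=\scriptsize]
\octa
\foreach \sg in {1,-1}{
 \draw (1.55*\sg,1.4)--(1.55*\sg,-1.4); \node at (1.85*\sg,0) {$L$};}
\node at (0,0) {$t$};
\end{tikzpicture}
\]
Apply \eqref{square}. The first term is $c_{st}$ times the second diagram, which equals the third by \eqref{primarybigon}. The middle of the third diagram is $\pi\iota$ for the pair $(u,t)$. So by Claim \ref{piiota} this term is two vertical $u$-strips, with coefficient $c_{st}c_{ut}=1$. The same computation with $s$ and $t$ exchanged shows that the other term is two horizontal $u$-strips, with coefficient $c_{ts}c_{us}=1$.
\end{proof}

\subsection{Two counts}\label{counts}

The strands of a diagram form a planar graph, with $4$-valent vertices at the crossings. A component of this graph is \emph{closed} if it does not meet the boundary. Let $k(U)$ be the number of \emph{corners} of a region $U$, counting those at crossings and those at endpoints of strands.

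The labels around a crossing are $\mt,s,\{s,t\},t$, in this cyclic order. They are distinct, so an internal region which is a disc is an embedded polygon, and it cannot have exactly one corner. The neighbors of an internal region labeled $\{s,t\}$ alternate between $s$ and $t$, and those of an internal primary region alternate between white and secondary. So in these two cases $k(U)$ is even.

Call a region \emph{small} if it is an internal disc which has $0$ or $2$ corners, or is secondary with $4$ corners. Call a diagram \emph{reduced} if it has no small region.

\begin{lemma}\label{reduce}
Every morphism space of $\DC$ is spanned by reduced diagrams, with boxes. A reduced diagram has no closed component, and so all its regions are discs.
\end{lemma}

\begin{proof}
A small region without corners is removed by (F1) and (F2). Any other small region can be emptied of boxes by (F1), using \eqref{gen} in the case of a white bigon. One of \eqref{primarybigon}--\eqref{square} then lowers the number of crossings. The first statement follows by induction on the number of crossings, and then on the number of circles.

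Suppose that a diagram has a closed component, and choose an innermost one, $C$. Its bounded faces are regions of the diagram, and they are discs. If $C$ is a circle, it bounds a small region. Otherwise $C$ has $\nu\ge1$ crossings and $2\nu$ edges, so by Euler's formula it has $\nu+1$ bounded faces. Give a white corner the weight $\frac13$, a primary corner $\frac14$, and a secondary corner $\frac16$. The corners at a crossing weigh
\[ \tfrac13+\tfrac14+\tfrac16+\tfrac14=1 \]
in total, so all the corners of $C$ together weigh $\nu$. Hence the corners of some bounded face weigh less than $1$. This face is white with $k<3$, primary with $k<4$, or secondary with $k<6$. By the remarks above, it is small.
\end{proof}

\begin{lemma}\label{degree}
A diagram $D\colon\FC P\to\FC Q$ without boxes has degree
\[ \deg D=\sum_{U\text{ white}}\bigl(2k(U)-6\chi(U)\bigr)+\sum_{U\text{ primary}}\bigl(k(U)-4\chi(U)\bigr). \]
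\end{lemma}

\begin{proof}
Write $D$ as a composite of cups, caps and $\nu$ generating crossings. Let $\beta$ be the number of primary intervals on the boundary; there are no white ones. Multiply \eqref{sweep} by $3-\ell(U)$, which is $3$, $2$ or $0$, and sum over all regions. On the right side, a cup $I\to II'I$ or the opposite cap contributes $\ell(I)-\ell(I')$, which is minus its degree. At a crossing one primary interval disappears and another appears, which contributes $4$. A primary boundary interval contributes $2$. Therefore
\[ 6\sum_{U\text{ white}}\chi(U)+4\sum_{U\text{ primary}}\chi(U)=-\deg D+4\nu+2\beta. \]
There are $\nu$ white corners and $2\nu+2\beta$ primary corners, and the formula follows.
\end{proof}

\subsection{The equivalence}

\begin{prop}\label{full3}
The space $\Hom(\FC P,\FC Q)$ vanishes in negative degrees, and its degree zero part is the image of $\FC$.
\end{prop}

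\begin{proof}
In a thickened web the white regions are triangles, and the primary regions are quadrilaterals or annuli without corners. So it has degree zero by Lemma \ref{degree}.

Conversely, let $D$ be a reduced diagram without boxes. Boxes other than scalars have positive degree, so by Lemma \ref{reduce} it suffices to show that $\deg D\ge0$, with equality only if $D$ is a thickened web. All regions of $D$ are discs, so $\deg D$ is given by \eqref{introdeg}.

A white region is internal and not small, so it has $k\ge3$. The sides of a primary region alternate between \emph{long} sides, which face a secondary region, and \emph{short} sides, which face a white region or lie on the boundary. If it had just one side of each kind, then either it would be small, or a single strand would join the two ends of a boundary interval. The latter is impossible because consecutive letters of $P$ and of $Q$ differ. So a primary region has $k\ge4$, and $\deg D\ge0$.

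If $\deg D=0$, then all white regions are triangles and all primary regions are quadrilaterals. Put a vertex in each triangle, and run an edge through each quadrilateral from one short side to the other. This gives a trivalent graph $w$, whose regions inherit secondary labels. The labels differ across an edge which ends on the boundary, as just noted. They also differ across an edge which ends at a vertex, because the three neighbors of a white triangle have distinct labels. Thus $w$ is a web, and $D=\FC(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=3$]
Facts (a)--(d) hold by Theorem \ref{Kup}, Appendix \ref{app}, Proposition \ref{full3} and \S\ref{poly}, respectively. So Proposition \ref{faithful} applies. It remains to decompose an arbitrary word whose first and last letters are secondary.

We use induction on the number of white letters. The first one lies in a subword $Ks\mt uL$, with $K$ secondary, $s$ and $u$ primary and possibly equal, and $L$ secondary or white. By \eqref{primarybigon}, replacing $s$ by the other element of $K$ gives an isomorphic word. If $L$ is secondary, the same holds for $u\in L$, so we can arrange that $s=u\in K\cap L$. We can also arrange that $s=u$ if $u\in K$. In these cases \eqref{split} removes a white letter. Otherwise the subword continues as $Ks\mt u\mt t$ with $K=S\setminus u$. If $t=u$, apply \eqref{split}. If not, then $t\in K$, so we can arrange that $s=t$ and apply Claim \ref{piiota}.

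When no white letter is left, \eqref{split} removes all subwords $KsK$. The resulting words lie in the image of $\FC$.
\end{proof}

\section{Singular Soergel bimodules}\label{sec4}

We now prove Theorem \ref{bimodule}. In place of the Hom formula we use an elementary upper bound. It is modeled on Ginzburg's observation \cite{Gin} that the cohomology of the affine Grassmannian acts through the centralizer of a principal nilpotent.

The decomposition of $1$-morphisms is inherited from Theorem \ref{main}. After bending strands, we need only consider bimodule maps $R^I\to\GC\FC(Q)$, that is, central elements of $\GC\FC(Q)$. Let $N=\dim V_Q^{\slf_n}$. By \eqref{gram}, $\det(g_{ij})$ is nonzero in $\Bbbk$, so the $N$ non-elliptic webs have independent images. It therefore suffices to prove the following.

\begin{prop}
The space of central elements of $\GC\FC(Q)$ vanishes in negative degrees, and has dimension at most $N$ in degree zero.
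\end{prop}

\begin{proof}
We first pass to permutation coordinates, like those of \cite{MT,EJY}. Put $z=q^{-2}$ and $\tilde R=\Bbbk[\delta,\xi_1,\dots,\xi_n]$, with generators in degree $2$, and define $\xi_l$ for all $l\in\Z$ by $\xi_{l+n}=z\xi_l+\delta$. List $S$ alphabetically as $s_1,\dots,s_n$. Let $s_i$ exchange $\xi_l$ and $\xi_{l+1}$ for $l\equiv i \pmod n$, and fix $\delta$ and the other $\xi_l$. Then
\[ \al_{s_i}\mapsto\xi_i-\xi_{i+1}\quad(i<n),\qquad \al_{s_n}\mapsto q(\xi_n-\xi_{n+1}) \]
embeds $R$ equivariantly in $\tilde R$. Moreover $\tilde R$ is a polynomial ring over $R$ in one invariant variable: $\delta$ if $z\ne1$, and $\xi_1+\dots+\xi_n$ if $z=1$. Replacing $R$ by $\tilde R$ just adjoins this variable to $\GC\FC(Q)$. So it suffices to prove the bounds for the resulting bimodule $B$.

Let $\Lambda_a$ be the ring of symmetric polynomials over $\Bbbk[\delta]$ in $\xi_{a+1},\dots,\xi_{a+n}$. It is the invariant ring of $S\setminus s_a$, and depends only on $a$ modulo $n$. The word $Q$ lifts to integers $a_0<\dots<a_m$ with steps $k_i=a_i-a_{i-1}\in\{1,n-1\}$, and $\Lambda:=\Lambda_{a_0}=\Lambda_{a_m}$. Then
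\[ B=B_1\ot_{\Lambda_{a_1}}\cdots\ot_{\Lambda_{a_{m-1}}}B_m, \]
where $B_i$ consists of the polynomials in $\xi_{a_{i-1}+1},\dots,\xi_{a_{i-1}+n}$ which are symmetric in the first $k_i$ and in the last $n-k_i$ variables. Let $X_i$ be the first of these variables if $k_i=1$, and the last otherwise. Then $B_i$ has the basis $1,X_i,\dots,X_i^{n-1}$ over $\Lambda_{a_i}$, in degrees $1-n,3-n,\dots,n-1$. In particular $B$ is free as a right $\Lambda$-module.

For $\phi\in\Bbbk[\delta][T]$ write $\phi(a,a')=\sum_{a<l\le a'}\phi(\xi_l)$. Define a right $\Lambda$-linear operator on $B$ by
\[ E_\phi(v)=\sum_{i=1}^m\phi(a_{i-1},a_i)\cdot_i v-v\,\phi(a_0,a_m), \]
where $\cdot_i$ is multiplication in the factor $B_i$. If $\phi$ is constant in $T$, then $E_\phi=0$. If $\phi(T)=\psi(zT+\delta)-\psi(T)$, then $\phi(a,a')=p_{a'}-p_a$, where $p_a=\psi(a,a+n)\in\Lambda_a$. The sum then telescopes, and $E_\phi(v)=vp_{a_0}-p_{a_0}v$. For $\psi=T^j$ with $j\ge1$, this $\phi$ has degree $j$ if $z$ is transcendental, and degree $j-1$ if $z=1$. So these two kinds of $\phi$ span $\Bbbk(\delta)[T]$ over $\Bbbk(\delta)$. As $B$ has no $\Bbbk[\delta]$-torsion, every central element lies in
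\[ Z=\bigcap_{j=1}^{n-1}\ker E_{T^j}. \]

In each degree, $Z$ is the kernel of a finite matrix with entries in $\Q[z^{\pm1}]$. Its dimension for transcendental $z$ is thus at most its dimension for $z=1$, and we may take $z=1$ and $\Bbbk=\CM$. Modulo $\delta$, the rings $\Lambda_a$ now coincide, and act in the same way on both sides of each $B_i$. Writing $\Lambda_+$ for the ideal of positive degree elements, we get
\[ \bar B:=B/B\Lambda_+=\bigotimes_{i=1}^m\CM[X_i]/(X_i^n). \]
On $\bar B$ the operator $E_{T^j}$ acts as $\sum_i\pm X_i^j$. The sign is $+$ if $k_i=1$, and is $-$ otherwise because power sums in all $n$ variables vanish. So $\bar B\cong V_Q$ in such a way that $E_{T^j}$ is the action of the matrix $e^j\in\slf_n$ and the grading is the action of $h$, for a principal $\slf_2$-triple $(e,h,f)$.

Let $\bar Z\subset\bar B$ be the common kernel of $e,\dots,e^{n-1}$. A weight vector killed by $e$ has nonnegative weight, and if its weight is zero then $f$ kills it too. The elements $f,e,\dots,e^{n-1}$ generate $\slf_n$, since the $e^j$ are the highest weight vectors of $\slf_n$ under the triple. Hence $\bar Z$ vanishes in negative degrees, and $\dim\bar Z^0\le N$.

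Finally, write $B\cong\bar B\ot\Lambda$ as a graded right module. Each $E_{T^j}$ is $e^j\ot1$ plus terms which raise the degree of the second factor. Filtering by that degree gives $\dim Z^d\le\dim(\bar Z\ot\Lambda)^d$ for all $d$, and both bounds follow.
\end{proof}

\appendix
\section{The two-color relations for bimodules}\label{app}

We check that $\GC$ is well defined for $\slf_3$. Relations (F1)--(F3) and the straightening of zigzags hold as in \S\ref{diag2}. Fix $(s,t)$ and $K=\{s,t\}$.

The nested caps $\mt sKs\mt\to\mt$ and $Ks\mt sK\to K$ go to the multiplication $R\ot_{R^K}R\to R$ and to $\pa^s_K\pa_s$. Neither map changes when $s$ is replaced by $t$, and an adjunction is determined by its counit. So the two half-turns of a crossing both go to the identity of $R$. This gives isotopy invariance, and \eqref{primarybigon} is clear.

Let $(a_i)=(x_1^2,x_1,1)$, with dual basis $(a_i^*)$ as in \eqref{dual}. Composing a crossing with a cup and a cap, we find that $sKt\to s\mt t$ goes to the multiplication $R^s\ot_{R^K}R^t\to R$, and that $s\mt t\to sKt$ goes to
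\[ f\longmapsto\sum_i\pa_s(fa_i)\ot a_i^*. \]
The latter map sends $1$ to $1\ot x_1-x_3\ot1$, which multiplies out to $x_1-x_3=\rho_{st}$. By \eqref{gen}, both $(R^s,R^t)$-bimodules are generated by $1$. This proves \eqref{whitebigon} and \eqref{secondarybigon}.

These formulas and their mirror images show that $\iota\colon R^s\ot_{R^K}R^s\to R\ot_{R^t}R$ sends $f\ot g$ to $f\ot g$, and that $\pi(f\ot g)=\sum_i\pa_s(fa_i)\ot\pa_s(a_i^*g)$. Since $(\pa_sa_i^*)=(0,1,-x_3)$ and $\pa_s(x_1f)=c_{st}f+x_2\pa_s(f)$, we obtain
\begin{align*}
\iota\pi(f\ot1)&=\pa_s(x_1f)\ot1-\pa_s(f)\ot x_3\\
&=c_{st}\,f\ot1+c_{ts}\,\pa_s(f)\Delta^\mt_t
=(c_{st}\,\id+c_{ts}\,\eta\epsilon)(f\ot1).
\end{align*}
By \eqref{gen}, the elements $f\ot1$ generate $R\ot_{R^t}R$ as a right $R^s$-module. This proves \eqref{square}.

\end{document}
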